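\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Recovering Images from Speckle by Convex Fits,\\ for Every Forward Operator and Every Dynamic Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the computational problem of recovering an image from $L$ looks corrupted by speckle noise. The likelihood is nonconvex, and existing algorithmic guarantees require special measurement matrices and pixel values bounded away from zero. We give an algorithm that requires neither. For every forward operator and every image class with $k$ parameters, including the range of a deep image prior, it attains the optimal error $k/L$ in squared Fisher--Rao distance, up to logarithmic factors, once $L$ exceeds a polylogarithmic threshold. The dynamic range $\kappa$ enters only through $\log\kappa$. The algorithm accesses the class through $O(\log^2\kappa)$ minimizations of a convex loss, so it runs in polynomial time for convex classes. One more such minimization brings the negative log-likelihood within the same margin of its global minimum. In contrast, we show that for worst-case data even a crude approximation of this minimum is NP-hard.
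\end{abstract}

\section{Introduction}

A multilook coherent imaging system records
\[
y_l=AX_ow_l+z_l,\qquad l=1,\dots,L.
\]
Here $A$ is a known forward operator, $X_o=\diag(x_o)$ contains the image $x_o\in[0,1]^n$, the speckle vectors $w_l$ are standard Gaussian, and the additive noise $z_l$ is Gaussian with variance $\sigma_z^2$ per entry. All noise vectors are independent. In terms of the intensity $\gamma_o=x_o^2$, the looks are independent samples from $\Nc(0,\Sigma_o)$, where $\Sigma_o=\Sigma(\gamma_o)$ and
\begin{equation}\label{eq:model}
\Sigma(\gamma)=K_0+\sum_{i=1}^n\gamma_iK_i\in\mathbb R^{m\times m},\qquad K_0,\dots,K_n\succeq0 .
\end{equation}
For real data, $K_0=\sigma_z^2I$ and $K_i=a_ia_i^T$, where $a_i$ is the $i$th column of $A$. For complex data, stacking real and imaginary parts gives the same form with $K_i$ of rank at most two. We work with arbitrary positive semidefinite $K_i$, which covers both cases.

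Given a class $\Cc\subset[0,1]^n$ of intensities, the maximum likelihood estimator solves
\begin{equation}\label{eq:mle}
\min_{\gamma\in\Cc}f_L(\gamma),\qquad f_L(\gamma)=\log\det\Sigma(\gamma)+\tr\big(\Sigma(\gamma)^{-1}\bar S\big),\qquad \bar S=\frac1L\sum_{l=1}^Ly_ly_l^T .
\end{equation}
Chen, Hou, Metzler, Maleki and Jalali \cite{bagged} took $\Cc$ to be the range of a deep image prior (DIP). They asked how accurate the solution of \eqref{eq:mle} is, and how it can be computed. For Gaussian $A$ the first question now has a minimax answer \cite{xing}. The second has been answered for tall and for fat Gaussian matrices \cite{precond}. Two obstacles separate these results from actual imaging systems.
\begin{itemize}
\item \textbf{The operator.} A physical operator is deterministic and structured, and often ill-conditioned.
\item \textbf{The dynamic range.} The constants in these guarantees depend on a positive lower bound for the darkest pixel. Real scenes contain both shadows and bright reflectors. This is also where the likelihood matters most, because the speckle of a bright pixel leaks into the measurements of the dark ones unless the data are weighted correctly, and the correct weights depend on the unknown image.
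\end{itemize}

We remove both obstacles. Our algorithm touches the class only through \emph{convex fits}. A convex fit takes a convex function of $\gamma$ and returns a point of $\Cc$ whose value is within $1/L$ of the infimum over $\Cc$. For a convex class this is a convex program. For a DIP it is the task of training the network on a convex loss, and we assume that it can be carried out. The projection step of \cite{bagged} is the case of the squared loss.

Our contributions are as follows.
\begin{enumerate}
\item For every operator, $O(\log^2\kappa)$ convex fits attain the error $k/L$ up to logarithmic factors, where $\kappa$ is the dynamic range (Theorem \ref{thm:main}). The image need only be approximated by the class.
\item One more fit solves \eqref{eq:mle} globally, up to its statistical precision (Theorem \ref{thm:lik}). For worst-case data this is NP-hard even when $\Cc$ is a box (Proposition \ref{prop:hard}). So access to convex fits does not by itself make the problem easy.
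\item For Gaussian operators with $m$ proportional to $n$, the guarantee controls the relative error of individual pixels, however bright the $m/2$ brightest pixels are (Proposition \ref{prop:gauss}).
\end{enumerate}

\section{Related work}

Undersampled recovery under speckle was first analyzed in \cite{zhou}. The papers \cite{bagged,multilook} bounded the error of \eqref{eq:mle} for a DIP and developed a projected gradient method, without a convergence guarantee. Xing, Jana and Maleki \cite{xing} found the minimax rate for Gaussian matrices and pixels in a fixed interval $[x_{\min},x_{\max}]$ with $x_{\min}>0$.

The closest work is that of Chen, Yang, Liu, Jalali and Maleki \cite{precond}. They prove that preconditioned projected gradient descent attains this rate for near-isometric tall matrices and for Gaussian matrices with $k\log n\lesssim m\le cn$. They leave open intermediate aspect ratios and structured fat matrices, and their constants depend on $x_{\min}$. Our results have no condition on the operator and allow $x_{\min}=0$ when $\sigma_z>0$. In two respects \cite{precond} asks for less: it needs only a projection onto $\Cc$ rather than a general convex fit, and it allows $L=1$. Proposition \ref{prop:single} covers $L=1$ here, with a weaker loss.

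Model \eqref{eq:model} is also the linear covariance model of Anderson \cite{anderson}, and \eqref{eq:mle} is the objective of sparse Bayesian learning \cite{wipf}. Zwiernik, Uhler and Richards \cite{zur} show that it behaves like a convex problem when $L$ is at least a constant multiple of $m$. In imaging, $L$ is far smaller than $m$. Statistical rates of order $k/L$ for maximum likelihood follow from classical entropy arguments, so our contribution is computational. We know of no earlier efficient algorithm that attains this rate for all operators with $L\ll m$ and only logarithmic dependence on the dynamic range.

Several ingredients are borrowed. Our loss is the von Neumann divergence \cite{tsuda}, a matrix form of Poisson quasi-likelihood. Refining a preconditioner over logarithmically many rounds is an idea from private covariance estimation \cite{klsu}. There the samples are numerous enough to control every direction, which is not so here. Our last fit uses the standard tangent majorization of $\log\det$ \cite{wipf}. Combining several fits is in the spirit of Bagged-DIP \cite{bagged}, although we combine noise scales rather than patch sizes.

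\section{Main theoretical results}\label{sec:main}

Let $\Omega=\Sigma(\mathbf 1)$, so that $\Sigma(\gamma)\preceq\Omega$ on $[0,1]^n$. We make two assumptions.
\begin{itemize}
\item[(A1)] $\Omega\succ0$, and for a known $\kappa\ge1$ we have $\Sigma(\gamma)\succeq\Omega/\kappa$ for all $\gamma\in\Cc\cup\{\gamma_o\}$.
\item[(A2)] There are $k\ge1$ and $\Lambda\ge3$ such that, for every $r\in(0,1]$, the set $\Cc$ is covered by $(\Lambda/r)^k$ sup-norm balls of radius $r$ centered in $[0,1]^n$.
\end{itemize}
If $\sigma_z>0$, then (A1) holds for all images with $\kappa=1+\|A\|^2/\sigma_z^2$. If $\Omega\succ0$ and all pixels are at least $x_{\min}$, it holds with $\kappa=x_{\min}^{-2}$. Assumption (A2) holds with $\Lambda=3$ for any subset of a $k$-dimensional affine space. For a DIP with parameters in $[-1,1]^k$ and Lipschitz constant $M\ge1$, it holds with $\Lambda=O(M\sqrt k)$.

An arbitrary operator need not determine $\gamma_o$, so we measure the error in the geometry of the model. The squared Fisher--Rao distance is, up to normalization,
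\[
d^2(P,Q)=\sum_{j=1}^m\log^2\lambda_j(Q^{-1}P).
\]
It measures relative error in every direction. For $A=I$ and $\sigma_z=0$ it is the squared error of the log-intensity. For a failure probability $\delta\in(0,1)$, set
\[
T=\lceil\log_2\kappa\rceil+1,\qquad \ell=\log(2mn\kappa\Lambda L/\delta).
\]
The letters $C$ and $c$ denote positive absolute constants.

\begin{theorem}\label{thm:main}
Assume (A1) and (A2), and suppose that some $\gamma_*\in\Cc$ satisfies $-\eta\Sigma_o\preceq\Sigma(\gamma_*)-\Sigma_o\preceq\eta\Sigma_o$. Let $L\ge CT^5\ell$. The algorithm of Section \ref{sec:alg} uses at most $5T^2$ convex fits, and with probability at least $1-\delta$ its output $\hat\gamma\in\Cc$ satisfies
\[
d^2\big(\Sigma(\hat\gamma),\Sigma_o\big)\le CT^8\left(\min\left\{\frac{k\ell}{L},\ m\sqrt{\frac{\ell}{L}}\right\}+m\eta^2\right).
\]
\end{theorem}

\begin{theorem}\label{thm:lik}
Suppose in addition that $\gamma_o\in\Cc$. One further convex fit returns $\check\gamma\in\Cc$ such that, with probability at least $1-2\delta$,
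\[
f_L(\check\gamma)\le\inf_{\gamma\in\Cc}f_L(\gamma)+CT^6\,\frac{k\ell}{L}.
\]
\end{theorem}

The randomness of the speckle is essential to Theorem \ref{thm:lik}.

\begin{proposition}\label{prop:hard}
There is a constant $\sigma_z>0$ for which it is NP-hard to approximate $\min_{[0,1]^n}f_L$ within additive error $m$, when the data are arbitrary. This holds for any number of looks, with $0/1$ matrices $A$, $n=O(m)$ and $\kappa=O(1)$.
\end{proposition}

\begin{remark}[Running time]
The algorithm does not need to know $k$, $\Lambda$ or $\eta$. If $\Cc$ is a convex body, within its affine hull, with an efficient separation oracle, the ellipsoid method performs each fit. The whole algorithm then uses a number of real arithmetic operations polynomial in $m,n,L$ and $\log\kappa$.
\end{remark}

\begin{remark}[Sharpness]
The rate $k/L$ cannot be improved for any real $A$ of rank $m$, when $k\le m$ and $\sigma_z$ is small. Choose an invertible $m\times m$ submatrix $A_0$ with $\sigma_z^2I\preceq A_0A_0^T/2$. Let $k$ of its pixels vary in $[1/2,1]$, fix its other pixels at one, and set all remaining pixels to zero. On this class $d^2$ is comparable to $\|\gamma-\gamma'\|_2^2$. The data are a noisy version of $L$ independent $\Nc(0,\gamma_i)$ samples per pixel, so the usual parametric lower bound gives risk at least $ck/L$. We have not optimized the powers of $T$.
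\end{remark}

\begin{remark}[No prior, or an approximate prior]
For $\Cc=[0,1]^n$, the error per measurement is $L^{-1/2}$ up to logarithms, however large $n/m$ is. The condition on $\gamma_*$ holds whenever $|\gamma_{*,i}-\gamma_{o,i}|\le\eta\gamma_{o,i}$ for all $i$. For example, a two-dimensional image with Lipschitz log-intensity is approximated by piecewise constant images on $k$ cells with $\eta=O(k^{-1/2})$. This class is convex. Choosing $k\approx\min\{\sqrt{mL},n\}$ gives error $(mL)^{-1/2}$ per measurement, up to logarithms, in polynomial time.
\end{remark}

The next result converts $d^2$ into an error for the image itself.

\begin{proposition}\label{prop:gauss}
Let $A$ have independent $\Nc(0,1/m)$ entries, with $n/K\le m\le n$ for a fixed $K$, and let $\sigma_z>0$. Let $\beta$ be $\sigma_z^2$ plus the largest entry of $\gamma_o$ outside its $\lfloor m/2\rfloor$ largest entries. With probability tending to one as $n\to\infty$, every $\gamma\in[0,1]^n$ satisfies
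\[
\sum_{i=1}^n\min\left\{1,\Big(\frac{\gamma_i-\gamma_{o,i}}{\gamma_{o,i}+\beta}\Big)^2\right\}\le C_K\,d^2\big(\Sigma(\gamma),\Sigma_o\big).
\]
\end{proposition}

If absolute rather than relative error suffices, one fit and one look are enough.

\begin{proposition}\label{prop:single}
Assume (A2), $\Omega\succ0$ and $\gamma_o\in\Cc$. For every $L\ge1$, a single convex fit returns $\hat\gamma$ such that, with probability at least $1-\delta$,
\[
\big\|\Omega^{-1/2}(\Sigma(\hat\gamma)-\Sigma_o)\Omega^{-1/2}\big\|_F^2\le Ck\log(2mn\Lambda L/\delta)/L .
\]
\end{proposition}

For instance, let $A$ consist of the rows of the unitary Fourier matrix in an aperture $\mathcal A$ of size $m$. Then $\|A\diag(v)A^*\|_F^2=n^{-1}\sum_\omega|\mathcal A\cap(\mathcal A+\omega)|\,|\widehat v(\omega)|^2$. Suppose that all these overlaps are at least $cm^2/n$, as they are for a typical random aperture with $m^2\gg n\log n$. Then the mean squared intensity error is $O\big((1+\sigma_z^2)^2nk\log(2n\Lambda L/\delta)/(m^2L)\big)$. This is the rate of \cite{xing,precond}, for a structured operator at any sampling ratio.

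\medskip\noindent\textit{Proof sketch of Theorem \ref{thm:main}.}
The algorithm maintains a matrix $W$ that should approach $\Sigma_o$. With few looks, $W$ may underestimate $\Sigma_o$ in some directions, and the noise in those directions is then amplified. We measure this by the sum $\tau$ of the eigenvalues of $W^{-1}\Sigma_o$ that exceed $2$. The proof has three steps.
\begin{enumerate}
\item Up to logarithms, a single fit has error $k/L+\varepsilon\tau$, where $\varepsilon$ is small. The factor $\varepsilon$ is the main point. It comes from the concavity of the matrix logarithm and the nonnegativity of intensities.
\item Fits made at different noise scales can be combined into a new $W$ whose $\tau$ is bounded by the sum of their errors. Hence $\tau$ stays of order $k/L$, up to logarithms.
\item Meanwhile $W$ shrinks geometrically wherever it is too large. After $T$ rounds it is within a constant factor of $\Sigma_o$ in all but about $k/L$ directions.
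\end{enumerate}

\section{Main algorithmic contributions}\label{sec:alg}

\subsection{Summary of the algorithm}

Take $T$ disjoint batches of $N=\lfloor L/T\rfloor$ looks, with sample covariances $\bar S_1,\dots,\bar S_T$. Let $\Fc=\{2^j:-2\le j\le2T\}$ be the set of \emph{floors}, and start from $W_1=\Omega$. For $t=1,\dots,T$, do the following.
\begin{enumerate}
\item \textbf{Whiten.} Set $S_t=W_t^{-1/2}\bar S_tW_t^{-1/2}$ and $G_t(\gamma)=W_t^{-1/2}\Sigma(\gamma)W_t^{-1/2}$.
\item \textbf{Fit.} For each $s\in\Fc$, let $\gamma_{t,s}$ be a convex fit for
\begin{equation}\label{eq:loss}
\tr G_t(\gamma)-\tr\big[(S_t+sI)\log(G_t(\gamma)+sI)\big].
\end{equation}
\item \textbf{Combine.} With $\hat G_{t,s}=G_t(\gamma_{t,s})$ and $\hat R_{t,s}=\hat G_{t,s}(\hat G_{t,s}+sI)^{-1}$, set
\begin{equation}\label{eq:update}
U_t=\tfrac14I+9\sum_{s\in\Fc}s\,\hat R_{t,s}^2,\qquad W_{t+1}=W_t^{1/2}U_tW_t^{1/2}.
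\end{equation}
\end{enumerate}
The output is $\hat\gamma=\gamma_{T,1/4}$.

For Theorem \ref{thm:lik}, let $\chi$ clip eigenvalues to $[1/144,2]$, and put $\widetilde W=W_T^{1/2}\chi(\hat G_{T,1/4})W_T^{1/2}$. Then $\check\gamma$ is a convex fit for
\begin{equation}\label{eq:last}
\tr\big(\widetilde W^{-1}\Sigma(\gamma)\big)+\tr\big(\Sigma(\gamma)^{-1}\bar S\big).
\end{equation}

\subsection{Challenges and their solutions}

\paragraph{Challenge 1: the choice of loss.}
The likelihood adapts its weights to the image but is not convex. Weighted least squares is convex, but it amplifies noise wherever the weights are too small. The loss \eqref{eq:loss} avoids both problems. It is convex because the logarithm is operator concave, and its expectation is minimized at the truth. The data meet the candidate only through a logarithm, which limits the amplification.

\paragraph{Challenge 2: errors of very different sizes.}
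A fit with floor $s$ controls how many directions it misses at scale $s$, but not how badly it misses them. We therefore fit at every dyadic scale. The combination \eqref{eq:update} is based on the scalar fact that $\sum_s s\,(b/(b+s))^2$ is comparable to $b$. Each term of this sum is taken from the fit that is reliable at that scale.

\section{Proofs of the main results}

\subsection{Preliminaries}

We write $\ip PQ=\tr(PQ)$ for symmetric matrices, $\|\cdot\|$ for the operator norm, and $P+s$ for $P+sI$.

\begin{lemma}[Hanson--Wright inequality \cite{rv}]\label{lem:hw}
Let $S$ be the sample covariance of $N$ independent $\Nc(0,B)$ vectors, and let $Q$ be symmetric. For $u\ge1$, with probability at least $1-2e^{-u}$,
\[
|\ip Q{S-B}|\le C\|B^{1/2}QB^{1/2}\|_F\sqrt{u/N}+C\|B^{1/2}QB^{1/2}\|\,u/N .
\]
If $Q\succeq0$, both norms are at most $\ip QB$.
\end{lemma}

We use the following facts about the matrix logarithm \cite{bhatia}. It is operator monotone and operator concave. Its derivative at $Y\succ0$ is
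\[
\Jc_Y[Z]=\int_0^\infty(Y+v)^{-1}Z(Y+v)^{-1}\,dv .
\]
This map is self-adjoint, preserves positive semidefiniteness, and equals $ZY^{-1}$ when $Z$ commutes with $Y$. Concavity gives $\log(Y+Z)\preceq\log Y+\Jc_Y[Z]$. If $P,Q\succeq sI$, then $\|\log P-\log Q\|\le\|P-Q\|/s$. Finally, $\|\log P-\log Q\|_F\le d(P,Q)$.

For $P,Q\succ0$, let $\nu_j$ be the eigenvalues of $Q^{-1}P$, and define
\[
D(P\|Q)=\sum_j(\nu_j-1-\log\nu_j).
\]
For symmetric $Z$, define
\[
\|Z\|_\wedge^2=\sum_j\min\{1,\lambda_j(Z)^2\}=\min_{Z'}\big(\|Z-Z'\|_F^2+\operatorname{rank}Z'\big).
\]
The second form gives $\|Z+Z'\|_\wedge^2\le2\|Z\|_\wedge^2+2\|Z'\|_\wedge^2$ and $\|PZP^T\|_\wedge^2\le\max\{1,\|P\|^4\}\|Z\|_\wedge^2$. It also shows that a perturbation of rank $r$ changes $\|Z\|_\wedge^2$ by at most $r$.

\begin{lemma}\label{lem:div}
Let $P,Q\succ0$.
\begin{itemize}
\item[(a)] If all $|\log\nu_j|\le\lambda$, where $\lambda\ge1$, then $\|\log P-\log Q\|_F^2\le3\lambda D(P\|Q)$.
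\item[(b)] If $P,Q\succeq sI$, then $s^2\|P^{-1}-Q^{-1}\|_F^2\le8D(P\|Q)$.
\item[(c)] $\|Q^{-1/2}(P-Q)Q^{-1/2}\|_\wedge^2\le4D(P\|Q)$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\nu>0$,
\[
\nu-1-\log\nu\ge\frac{\log^2\nu}{2+|\log\nu|},\qquad \nu-1-\log\nu\ge\frac{(\nu-1)^2}{2\max\{1,\nu\}} .
\]
These give (a) and (c). For (b), diagonalize simultaneously to write $Q^{-1}=\sum_jc_jc_j^T$ and $P^{-1}=\sum_jc_jc_j^T/\nu_j$. Put $v_j=(s\max\{1,1/\nu_j\})^{1/2}c_j$. Then $\sum_jv_jv_j^T\preceq s(P^{-1}+Q^{-1})\preceq2I$, and
\[
s(P^{-1}-Q^{-1})=\sum_je_jv_jv_j^T,\qquad |e_j|=|\nu_j-1|/\max\{1,\nu_j\}.
\]
The squared Frobenius norm is therefore at most $4\sum_je_j^2\le8D(P\|Q)$.
\end{proof}

\subsection{Main steps of the proof of Theorem \ref{thm:main}}

By (A1), $d^2(\Sigma(\hat\gamma),\Sigma_o)\le mT^2$ always. We may therefore assume that $\eta^2\le c/T$ for a small constant $c$, and in particular that $\eta\le1/2$.

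\subsubsection{The error of one fit}

Fix a round, condition on the earlier batches, and drop the index $t$. By \eqref{eq:update} we always have $W\succeq4^{-T}\Omega$. Let
\[
B=W^{-1/2}\Sigma_oW^{-1/2},\qquad \tau=\sum_j\lambda_j(B)\,\mathbf 1\{\lambda_j(B)>2\}.
\]
Then $S$ is the sample covariance of $N$ independent $\Nc(0,B)$ vectors, and $\tr B\le2m+\tau$.

\begin{lemma}\label{lem:fit}
Let $s\ge1/4$, $0<\varepsilon\le1$ and $N\ge C\ell/\varepsilon^2$. With probability at least $1-\delta/(5T^2)$, the fit $\hat G$ with floor $s$ satisfies
\[
sD(\hat G+s\,\|\,B+s)\le C\big(\rho+(\varepsilon T+\eta^2)\tau\big),\qquad
\rho=T\min\Big\{\frac{k\ell}{\varepsilon N},\,m\sqrt{\frac\ell N}\Big\}+m\eta^2 .
\]
If $\tau=\eta=0$, the left side is at most $CTk\ell/N$ for every $N\ge1$, with the same probability.
\end{lemma}

\begin{proof}
We apply the tail bounds below with $u=C\ell$, or with $u=Ck\ell$ on a net. For large $C$ their total failure probability is at most $\delta/(5T^2)$.

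\emph{Step 1: an identity.} Write $\Lc(G)=\tr G-\ip{S+s}{\log(G+s)}$, $Y=B+s$ and $\Jc=\Jc_Y$. For $G=G(\gamma)$ with $\gamma\in[0,1]^n$, define
\[
X=\log(G+s)-\log Y,\qquad \Gamma=\Jc[G-B]-X\succeq0 .
\]
Both $G$ and $B$ lie between $0$ and $4^TI$. Put $\lambda=\log(1+4^{T+1})$, so that $1\le\lambda\le CT$. Then $\|X\|\le\lambda$, and Lemma \ref{lem:div}(a) applies to $G+s$ and $Y$ with this $\lambda$. Since $\Jc[Y]=I$ and $\Jc[I]=Y^{-1}$,
\begin{equation}\label{eq:identity}
\Lc(G)-\Lc(B)=\ip Y\Gamma-\ip X{S-B},\qquad \tr\Gamma=D(G+s\,\|\,Y).
\end{equation}

Split $B=B_0+E$ spectrally, where $E$ carries the eigenvalues above $2$. Thus $\|B_0\|\le2$ and $\tr E=\tau$. Each sample splits into independent parts $\xi_l^0\sim\Nc(0,B_0)$ and $\xi_l^E\sim\Nc(0,E)$. Accordingly $S=S_0+S_\times+S_E$, where $S_\times$ contains the cross terms. Using $Y\succeq s+E$ in \eqref{eq:identity},
\begin{equation}\label{eq:split}
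\Lc(G)-\Lc(B)\ge s\tr\Gamma-I_1-I_2-I_3,
\end{equation}
where
\[
I_1=\ip X{S_0-B_0},\qquad I_2=\ip X{S_\times},\qquad I_3=\ip X{S_E}-\ip{\Jc[G-B]}E .
\]

\emph{Step 2: the underestimated directions.} Let $\tilde K_i=W^{-1/2}K_iW^{-1/2}$. The matrices $\Jc[\tilde K_i]$ are positive semidefinite and do not depend on the current batch. By Lemma \ref{lem:hw}, with $\varepsilon_0=C\sqrt{\ell/N}\le\varepsilon$,
\begin{equation}\label{eq:atoms}
|\ip{\Jc[\tilde K_i]}{S_E-E}|\le\varepsilon_0\ip{\Jc[\tilde K_i]}E\quad(1\le i\le n),\qquad \tr S_E\le2\tr E .
\end{equation}
We claim that on this event, simultaneously for all $\gamma\in[0,1]^n$,
\begin{equation}\label{eq:I3}
I_3\le4\varepsilon_0\lambda\tr E .
\end{equation}
Write $G-B=M-M_o$, where $M=\sum_i\gamma_i\tilde K_i$ and $M_o=\sum_i\gamma_{o,i}\tilde K_i\preceq B$. Then
\[
\ip{\Jc[M_o]}E=\ip{M_o}{EY^{-1}}\le\ip B{EY^{-1}}\le\tr E .
\]
Suppose first that $\ip{\Jc[M]}E\le3\lambda\tr E$. We have $X\preceq\Jc[G-B]$ and $S_E\succeq0$, and the coefficients of $M$ and $M_o$ are nonnegative. So \eqref{eq:atoms} gives
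\[
I_3\le\ip{\Jc[M-M_o]}{S_E-E}\le\varepsilon_0\ip{\Jc[M+M_o]}E\le4\varepsilon_0\lambda\tr E .
\]
Otherwise $\ip{\Jc[G-B]}E\ge2\lambda\tr E\ge\ip X{S_E}$, and $I_3\le0$. This proves \eqref{eq:I3}.

\emph{Step 3: the other terms.} Take the net of (A2) with $r=(mN\ell\,16^T)^{-1}$. The logarithm of its size is at most $Ck\ell$. Let $u=Ck\ell$. Given the vectors $\xi_l^E$, the term $I_2=\frac2N\sum_l(X\xi_l^E)^T\xi_l^0$ is a centered Gaussian with variance at most $8\lambda^2\tr S_E/N$. Together with Lemma \ref{lem:hw}, this gives at all net points
\begin{equation}\label{eq:net}
I_1\le C\|X\|_F\sqrt{u/N}+C\lambda u/N,\qquad I_2\le C\lambda\sqrt{\tau u/N}.
\end{equation}
Moving $\gamma$ by $r$ in sup norm moves $G$ by at most $4^Tr$ and $X$ by at most $4^{T+1}r$ in operator norm. The nuclear norm of $S_0-B_0+S_\times$ is at most $2\tr S+\tr B$, which is at most $C\ell m4^T$ by Lemma \ref{lem:hw}. Hence the sum of the bounds \eqref{eq:net} extends to all of $\Cc$, after increasing $C$.

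Lemma \ref{lem:div}(a) gives $\|X\|_F^2\le3\lambda\tr\Gamma$. Since $s\ge1/4$, the inequality of arithmetic and geometric means yields
\[
I_1+I_2\le\tfrac s2\tr\Gamma+\varepsilon\lambda\tau+C\lambda u/(\varepsilon N).
\]
By \eqref{eq:split} and \eqref{eq:I3}, for all $\gamma\in\Cc$,
\begin{equation}\label{eq:fast}
\tfrac s2\tr\Gamma\le\Lc(G)-\Lc(B)+5\varepsilon\lambda\tau+C\lambda k\ell/(\varepsilon N).
\end{equation}
We can also repeat Steps 1 and 2 with the trivial splitting $E=B$, $B_0=0$. Then $I_1=I_2=0$, and
\begin{equation}\label{eq:slow}
s\tr\Gamma\le\Lc(G)-\Lc(B)+4\varepsilon_0\lambda(2m+\tau).
\end{equation}

\emph{Step 4: the comparison point.} Let $Z=G(\gamma_*)-B$ and $Y_*=Y+Z$, and let $X_*,\Gamma_*$ correspond to $\gamma_*$. Concavity at $Y_*$ gives $-X_*\preceq-\Jc_{Y_*}[Z]$. Therefore
\[
\ip Y{\Gamma_*}=\tr Z-\ip Y{X_*}\le\ip Z{\Jc_{Y_*}[Z]}\le\tr(ZY_*^{-1}Z)\le2\eta^2\tr B .
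\]
The middle inequality follows in an eigenbasis of $Y_*$, from $\int_0^\infty\frac{dv}{(a+v)(b+v)}\le\frac1{2a}+\frac1{2b}$. The last one uses $Y_*\succeq B/2$ and $Z=B^{1/2}\Xi B^{1/2}$ with $\|\Xi\|\le\eta$.

Operator monotonicity gives $\|X_*\|\le2\eta$. Since $\|B\|_F\le2\sqrt m+\tau$, Lemma \ref{lem:hw} yields
\[
|\ip{X_*}{S-B}|\le C\eta(\sqrt m+\tau)\sqrt{\ell/N}\le C(m\eta^2+\ell/N+\varepsilon\tau).
\]
The fit satisfies $\Lc(\hat G)\le\Lc(G(\gamma_*))+1/L$. So by \eqref{eq:identity},
\[
\Lc(\hat G)-\Lc(B)\le C\big(m\eta^2+\ell/N+(\varepsilon+\eta^2)\tau\big).
\]
Inserting this in \eqref{eq:fast} and \eqref{eq:slow} proves the first assertion.

If $\tau=\eta=0$, then $I_2=I_3=0$ and $G(\gamma_*)=B$. Only the bound on $I_1$ is needed, and it holds for every $N\ge1$.
\end{proof}

\subsubsection{Combining the fits}

\begin{lemma}\label{lem:combine}
In each round there is a matrix $H\succeq0$ with
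\[
\tr H\le8\sum_{s\in\Fc}sD(\hat G_s+s\,\|\,B+s),\qquad B\preceq U+9H,\qquad U\preceq\tfrac14I+72B+18H .
\]
\end{lemma}
\begin{proof}
Let $q(b)=\sum_{s\in\Fc}s\,b^2/(b+s)^2$. Summing separately over $s\le b$ and $s>b$ gives $q(b)\le4b$. If $1/4\le b\le4^T$, the term with $b/2<s\le b$ is at least $2b/9$. Hence
\begin{equation}\label{eq:q}
q(B)\preceq4B,\qquad B\preceq\tfrac14I+\tfrac92q(B).
\end{equation}
Put $R_s=B(B+s)^{-1}$, so that $q(B)=\sum_ssR_s^2$. Define
\[
V=\sum_ss\hat R_s^2,\qquad H=\sum_ss(R_s-\hat R_s)^2 .
\]
Since $R_s-\hat R_s=s[(\hat G_s+s)^{-1}-(B+s)^{-1}]$, Lemma \ref{lem:div}(b) gives the bound on $\tr H$. For symmetric matrices, $(P+Q)^2\preceq2P^2+2Q^2$. Thus $q(B)\preceq2V+2H$ and $V\preceq2q(B)+2H$. Combine these with \eqref{eq:q} and $U=\frac14I+9V$.
\end{proof}

\subsubsection{Controlling the weights over all rounds}

Choose $\varepsilon=c/T^2$. The assumption $L\ge CT^5\ell$ ensures $N\ge C\ell/\varepsilon^2$. There are $T(2T+3)\le5T^2$ fits, and each batch is independent of the weights applied to it. So with probability at least $1-\delta$, the conclusion of Lemma \ref{lem:fit} holds for every fit. We work on this event, and note that
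\begin{equation}\label{eq:rho}
\rho\le CT^4\big(\min\{k\ell/L,\ m\sqrt{\ell/L}\}+m\eta^2\big).
\end{equation}

\emph{Underestimation.} The matrix $B_{t+1}$ has the same eigenvalues as $U_t^{-1/2}B_tU_t^{-1/2}$. By Lemma \ref{lem:combine}, the latter is at most $I+9U_t^{-1/2}H_tU_t^{-1/2}$. Since $U_t\succeq I/4$,
\[
\tau_{t+1}\le2\sum_j(\lambda_j(B_{t+1})-1)_+\le72\tr H_t .
\]
Lemmas \ref{lem:fit} and \ref{lem:combine} give $\tr H_t\le CT\big(\rho+(\varepsilon T+\eta^2)\tau_t\big)$. If the constants in $\varepsilon=c/T^2$ and $\eta^2\le c/T$ are small enough, then $\tau_{t+1}\le\tau_t/2+CT\rho$. Also $\tau_1=0$, because $\Sigma_o\preceq\Omega$. It follows that for all $t$ and $s$,
\begin{equation}\label{eq:under}
\tau_t\le CT\rho,\qquad \tr H_t\le CT\rho,\qquad sD(\hat G_{t,s}+s\,\|\,B_t+s)\le C\rho .
\end{equation}

\emph{Overestimation.} Let $w_{t,j}$ be the ordered eigenvalues of $\Sigma_o^{-1}W_t$, and put $\varphi(w)=(\log(w/144))_+$. Lemma \ref{lem:combine} gives
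\[
W_{t+1}\preceq Q_t+18W_t^{1/2}H_tW_t^{1/2},\qquad Q_t=W_t/4+72\Sigma_o .
\]
Relative to $\Sigma_o$, the eigenvalues of $Q_t$ are $w_{t,j}/4+72$. One checks, separately for $w\le288$ and $w\ge288$, that $\varphi(w/4+72)\le(\varphi(w)-\log2)_+$.

Adding the positive semidefinite term to $Q_t$ raises the logarithm of the $j$th ordered eigenvalue by some $e_{t,j}\ge0$. Since $Q_t\succeq W_t/4$,
\[
\sum_je_{t,j}=\log\det\big(I+18Q_t^{-1}W_t^{1/2}H_tW_t^{1/2}\big)\le72\tr H_t .
\]
Therefore $\varphi(w_{t+1,j})\le(\varphi(w_{t,j})-\log2)_++e_{t,j}$, and by induction
\[
\varphi(w_{T,j})\le\big(\varphi(w_{1,j})-(T-1)\log2\big)_++\sum_{t<T}e_{t,j}.
\]
The first term vanishes, because $w_{1,j}\le\kappa\le2^{T-1}$. Summing over $j$ and using \eqref{eq:under},
\begin{equation}\label{eq:over}
\Phi:=\sum_j\varphi(w_{T,j})\le CT^2\rho .
\end{equation}

\subsubsection{Summary of the bounds}

Write $B=B_T$, $\hat G=\hat G_{T,1/4}$ and $Y=B+1/4$. By \eqref{eq:under} and Lemma \ref{lem:div}(c), the matrix $Z=Y^{-1/2}(\hat G-B)Y^{-1/2}$ satisfies $\|Z\|_\wedge^2\le C\rho$. We have
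\[
B^{-1/2}(\hat G-B)B^{-1/2}=PZP,\qquad P=(YB^{-1})^{1/2}.
\]
The eigenvalues of $P$ are $(1+w_{T,j}/4)^{1/2}$. By \eqref{eq:over}, at most $\Phi/\log2$ of them exceed $9$. So $P$ is a matrix of norm at most $9$ plus a matrix of rank at most $\Phi/\log2$. Hence
\[
\|PZP\|_\wedge^2\le C(\rho+\Phi)\le CT^2\rho .
\]
The eigenvalues of $PZP$ are $\nu_j-1$, where $\nu_j$ are the eigenvalues of $\Sigma_o^{-1}\Sigma(\hat\gamma)$. By (A1) they satisfy $1/\kappa\le\nu_j\le\kappa$, so $\log^2\nu_j\le CT^2\min\{1,(\nu_j-1)^2\}$. We conclude that $d^2(\Sigma(\hat\gamma),\Sigma_o)\le CT^4\rho$. With \eqref{eq:rho}, this proves Theorem \ref{thm:main}. \qed

\subsection{Proof of Theorem \ref{thm:lik}}

Keep the notation above, with $\eta=0$. The clipping $\chi(b)$ is a Lipschitz function of $\log(b+1/4)$. Lipschitz functions of symmetric matrices are Lipschitz in Frobenius norm, with the same constant. So Lemma \ref{lem:div}(a) and \eqref{eq:under} give $\|\chi(\hat G)-\chi(B)\|_F^2\le CT\rho$.

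Both clipped matrices have spectrum in $[1/144,2]$. Therefore
\begin{align*}
D(\Sigma_o\|\widetilde W)&=D\big(\chi(B)\,\|\,\chi(\hat G)\big)+\ip{\chi(\hat G)^{-1}}{B-\chi(B)}+\log\det\chi(B)-\log\det B\\
&\le CT\rho+144\tau_T+\Phi\le CT^6k\ell/L .
\end{align*}
Up to a constant, the convex function \eqref{eq:last} equals $f_L(\gamma)+D(\Sigma(\gamma)\|\widetilde W)$. Comparing $\check\gamma$ with $\gamma_o$ and using $D\ge0$ gives
\[
f_L(\check\gamma)\le f_L(\gamma_o)+CT^6k\ell/L .
\]

It remains to bound $\inf_\Cc f_L$ from below. Regard $f_L$ as a function of the covariance. For fixed $\Sigma'\succ0$, the likelihood ratio $\exp\{-\frac L2(f_L(\Sigma')-f_L(\Sigma_o))\}$ has mean one. Take the net of (A2) with $r=1/(\kappa mL)$. By Markov's inequality and a union bound, with probability at least $1-\delta$, every $\Sigma'=\Sigma(\gamma')+r\Omega$ with $\gamma'$ in the net satisfies $f_L(\Sigma')\ge f_L(\Sigma_o)-Ck\ell/L$.

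Each $\gamma\in\Cc$ has such a $\Sigma'$ with $\Sigma(\gamma)\preceq\Sigma'\preceq(1+2r\kappa)\Sigma(\gamma)$. Thus $f_L(\gamma)\ge f_L(\Sigma')-2/L$, which completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:single}}

Use \eqref{eq:loss} with $W=\Omega$, $s=1$ and all $L$ looks. Then $B\preceq I$, so $\tau=0$. The last assertion of Lemma \ref{lem:fit} does not use the lower bound in (A1). It applies with $T=1$ and with $\kappa=1$ in the definition of $\ell$. Both $\hat G+I$ and $B+I$ have spectrum in $[1,2]$, so $\|\hat G-B\|_F^2\le CD(\hat G+I\,\|\,B+I)\le Ck\ell/L$. \qed

\appendix
\section{Hardness for worst-case data}

We prove Proposition \ref{prop:hard}. Petrank \cite{petrank} showed that there are constants $b$ and $c_0>0$ for which the following problem is NP-hard. The input has $3q$ elements and a family of triples, with each element in at most $b$ triples. One must distinguish the existence of $q$ disjoint triples from the case in which every disjoint subfamily has size at most $(1-c_0)q$.

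Let $A$ be the incidence matrix, so $m=3q$, $n\le bq$ and $\|A\|^2\le3b$. Set every $y_l=\mathbf 1$, and let $\sigma_z^2=e^{-h}$ for a large constant $h$. If a perfect matching exists, its indicator gives $f_L\le-2qh+3q$.

In the other case, consider any $\gamma$ with $f_L(\gamma)\le0$, and write $\Sigma=\Sigma(\gamma)$. Since $\log\det\Sigma\ge-3qh$, we have $\mathbf 1^T\Sigma^{-1}\mathbf 1\le3qh$. Call a triple bright if $\gamma_i\ge h^{-2}$. Let $v$ be the indicator of the elements that lie in no bright triple, and let $p$ be their number. If $p>0$, the Cauchy--Schwarz inequality gives
\[
\mathbf 1^T\Sigma^{-1}\mathbf 1\ge\frac{p^2}{v^T\Sigma v}\ge\frac p{e^{-h}+3bh^{-2}} .
\]
Hence $p=O(q/h)$.

Choose bright triples one at a time, each containing a new element, until $3q-p$ elements are covered. Let $r\le3q$ be their number. Deleting at most $3r-(3q-p)$ of them leaves a disjoint family, so $r\ge q+(c_0q-p)/2$. The chosen columns contain a unit triangular $r\times r$ submatrix, so their Gram determinant is at least one. Thus $\det\Sigma\ge e^{-h(3q-r)}h^{-2r}$, and
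\[
f_L(\gamma)\ge-2qh+c_0qh/2-O(q\log h).
\]
For large $h$, the minima in the two cases differ by more than $2m$. \qed

\section{Pixelwise error for Gaussian operators}

We prove Proposition \ref{prop:gauss}. Constants in this section may depend on $K$. Let $\mathcal B$ index the $\lfloor m/2\rfloor$ largest entries of $\gamma_o$, and let $\mathcal D$ be its complement. Let the columns of $P$ be an orthonormal basis of the orthogonal complement of the range of $A_{\mathcal B}$, chosen as a function of $A_{\mathcal B}$. Then $\tilde A=P^TA_{\mathcal D}$ has $m'=\lceil m/2\rceil$ rows and independent $\Nc(0,1/m)$ entries.

With probability tending to one, the following hold.
\begin{itemize}
\item[(i)] $\|A\|\le C$ and $\sigma_{\min}(A_{\mathcal B})\ge1/4$.
\item[(ii)] Every set of at most $cm$ columns of $\tilde A$ has smallest singular value at least $1/2$.
\item[(iii)] $\|\tilde A\diag(v)\tilde A^T\|_F^2\ge\|v\|_2^2/5$ for all $v$.
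\end{itemize}
The first two follow from the standard bounds on Gaussian singular values and a union bound. For (iii), the matrix of this quadratic form is the entrywise square of $\tilde A^T\tilde A$. By \cite[Theorem 2.1]{elkaroui}, applied to the kernel $x^2$, it differs from $(m'/m)^2(I+\mathbf 1\mathbf 1^T/m')$ by $o(1)$ in operator norm, in probability.

Put $\Delta=d^2(\Sigma(\gamma),\Sigma_o)$. Since $n\le Km$, we may assume that $\Delta\le c'm$ for a small $c'$. We have $\min\{1,(\nu-1)^2\}\le C\log^2\nu$. Therefore
\begin{equation}\label{eq:compress}
V^T\Sigma_oV\preceq CI\quad\Longrightarrow\quad\|V^T(\Sigma(\gamma)-\Sigma_o)V\|_\wedge^2\le C\Delta .
\end{equation}

\emph{Dark pixels.} Let $v_i=(\gamma_i-\gamma_{o,i})/\beta$ for $i\in\mathcal D$, so that $v_i\ge-1$. Taking $V=P/\sqrt\beta$ in \eqref{eq:compress} gives $\|\tilde A\diag(v)\tilde A^T\|_\wedge^2\le C\Delta$.

Let $\mathcal H=\{i:v_i>4(1+\|A\|^2)\}$. By (ii) and $v_i\ge-1$, the matrix $\tilde A\diag(v)\tilde A^T$ has at least $\min\{|\mathcal H|,\lfloor cm\rfloor\}$ eigenvalues of size at least one. Hence $|\mathcal H|\le C\Delta$.

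Let $v'$ be $v$ with the coordinates in $\mathcal H$ set to zero. Then $\tilde A\diag(v')\tilde A^T$ has bounded operator norm, so its Frobenius norm is comparable to its $\wedge$-norm. By (iii), $\|v'\|_2^2\le C(\Delta+|\mathcal H|)\le C\Delta$. This bounds the sum over $\mathcal D$.

\emph{Bright pixels.} Take $V=A_{\mathcal B}(A_{\mathcal B}^TA_{\mathcal B})^{-1}\diag(\gamma_{o,\mathcal B}+\beta)^{-1/2}$. By (i), $\|V\|^2\le C/\beta$ and $V^T\Sigma_oV\preceq CI$. Moreover,
\[
V^T(\Sigma(\gamma)-\Sigma_o)V=\diag\Big(\frac{\gamma_i-\gamma_{o,i}}{\gamma_{o,i}+\beta}\Big)_{i\in\mathcal B}+\beta\,V^TA_{\mathcal D}\diag(v)A_{\mathcal D}^TV .
\]
The last term is a matrix of rank at most $|\mathcal H|$ plus a matrix of Frobenius norm at most $C\|v'\|_2$. Its squared $\wedge$-norm is thus at most $C\Delta$. Now \eqref{eq:compress} bounds the sum over $\mathcal B$. \qed

\end{document}
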